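\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\SO}{{\rm SO}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\d}{\,{\rm d}}

\begin{document}

\title[Unitarity of the Zak transform]{A short proof of the unitarity of the Zak transform on proper $G$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a locally compact abelian group or a second countable unimodular type I group. J\"ustel showed that the Zak transform of a strongly proper $G$-space $X$ maps $L^2(X)$ unitarily onto a direct integral whose fibers are determined by the stabilizers. We give one short proof for both classes of groups. Harmonic analysis on the quotients by the stabilizers is replaced by the Tietze extension theorem, and the construction of preimages by an orthogonality argument. No countability condition is imposed on $X$, and the orbit space need not be paracompact.
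\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Zak transform turns a function on $\R^d$ into a family of Fourier series, one for each coset of a lattice. It goes back to Gelfand \cite{Gelfand} and Weil \cite{Weil}, and is named after Zak \cite{Zak}, who used it to describe electrons in crystals. Its applications rest on the fact that it is a unitary map onto an explicitly known space and diagonalizes the lattice translations.

This fact was extended to locally compact abelian (lca) groups (see \cite{KK}), to abelian and to compact subgroups of second countable groups by Iverson \cite{Iverson15,Iverson18}, and to actions of lca groups with a tiling set by Barbieri, Hern\'andez and Paternostro \cite{BHP}. In these situations the space is, up to null sets, the product of the group and a fundamental domain. J\"ustel \cite{J} treated strongly proper actions, for which the stabilizers may be non-trivial and may change from orbit to orbit. His main result \cite[Theorems 3.4 and 4.7]{J} states that the Zak transform is still an isometry, and determines its range and its inverse.

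The isometry is a short computation, which we take over from \cite{J}. The work lies in finding the range. For this, \cite{J} introduces measures on the quotients $G_x\backslash G$ by the stabilizers. The abelian case then uses duality for these quotient groups. The non-abelian case uses a dual object of $G_x\backslash G$, for which an inversion theorem, a Poisson summation formula and a Plancherel theorem are developed. Finally, a preimage is assembled orbit by orbit. Its measurability on $X$ is not discussed there.

Here, these steps are replaced by two observations that apply to both classes of groups at once. First, orbits are closed. By the Tietze extension theorem, the Zak transforms of functions in $C_c(X)$ therefore take a dense set of values in every fiber (Lemma \ref{lem:fiber}). Second, a field that is orthogonal to the range is orthogonal to each of these transforms almost everywhere, and this forces it to vanish (Theorem \ref{thm:main}). We never integrate over $G_x\backslash G$, decompose a representation of $G_x$, or construct a preimage. Bruhat functions and paracompactness are not used either.

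Both observations have precedents. Describing the fibers of a bundle over the orbit space by the values of continuous equivariant sections is familiar from operator algebras, see Echterhoff and Emerson \cite{EE}. The passage from global to pointwise orthogonality comes from the theory of range functions of Helson \cite{Helson} and of Bownik and Ross \cite{BR}, which is combined with Zak transforms in \cite{BHP,Iverson15}. That theory works with countable families in separable spaces, and we use none of its results. Instead, we obtain a countable family from the regularity of the measure on $X$, at the price of moving slightly off the fundamental domain.

Section \ref{sec:integration} fixes the setting and proves the two facts on integration that we need. Section \ref{sec:Zak} contains the main theorem and its proof, and Section \ref{sec:special} discusses special cases. No result of \cite{J} is used, and the only deep fact from harmonic analysis that we quote is the Plancherel theorem for $G$. Readers who are content with $\sigma$-compact groups, which includes the whole non-abelian case, can ignore the appendix.

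\section{Integration on proper $G$-spaces} \label{sec:integration}

\subsection{Proper $G$-spaces} \label{subsec:proper}

Let $G$ be a unimodular locally compact Hausdorff (lcH) group with Haar measure ${\rm d}g$, acting continuously on an lcH space $X$. We assume that the action is proper, i.e.\ that $\{g \,|\, gC\cap C'\neq\emptyset\}$ is compact for all compact $C,C'\subseteq X$. Then the stabilizers $G_x$ are compact, the maps $g\mapsto g^{-1}x$ are closed, the orbit space $Y:=G\backslash X$ is lcH, and the quotient map $\pi:X\to Y$ is open \cite[III, \S 4]{BourbakiTop}. In particular, every compact subset of $Y$ lies in the image of a compact subset of $X$. The action is called strongly proper if, in addition, $Y$ is paracompact.

For a function $f$ on $X$, we write
$$f_x(g):=\rho_gf(x):=f(g^{-1}x),\qquad Af(\pi(x)):=\int_Gf_x(g)\d g,$$
the latter whenever the integral exists. It depends only on $\pi(x)$, by the first of the identities
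\begin{equation} \label{translates}
f_{a^{-1}x}(g)=f_x(ag),\qquad (\rho_af)_x(g)=f_x(ga),\qquad a,g\in G.
\end{equation}
Let $\varphi\in C_c(X)$. As $x$ ranges over a compact set, the functions $\varphi_x$ are supported in one compact subset of $G$. Since $\varphi_x(g)$ is jointly continuous, $x\mapsto\varphi_x$ is continuous for the uniform norm, and hence as a map into $L^1(G)$ and into $L^2(G)$. In particular, $A\varphi\in C_c(Y)$.

\subsection{The Weil formula}

Radon measures are taken to be inner regular on all Borel sets. A set is called measurable (null) if its intersection with every compact set is measurable (null) for the completed measure. Elements of $L^1$ and $L^2$ are always represented by Borel functions that vanish outside a $\sigma$-compact set. These spaces are the same for the outer regular version of the measure.

\begin{definition}[Weil $G$-space] \label{def:Weil}
A Weil $G$-space is a proper $G$-space $X$ with Radon measures $\mu$ on $X$ and $\nu$ on $Y$ such that
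\begin{equation} \label{Weil}
\int_X\varphi\d\mu=\int_YA\varphi\d\nu,\qquad\varphi\in C_c(X).
\end{equation}
\end{definition}

This includes the spaces of \cite[Definition 2.5]{J}, where \eqref{Weil} is also part of the definition and the measures are called $\mu^\#_{\rho\backslash X}$ and $\mu_{\rho\backslash X}$. By \eqref{translates} and unimodularity, $\mu$ is invariant. Conversely, every invariant Radon measure $\mu$ admits such a $\nu$. We do not need this, but recall the classical argument in the appendix.

\begin{lemma}[Weil formula for Borel functions] \label{lem:Weil}
Let $f\geq0$ be a Borel function on a Weil $G$-space that vanishes outside a $\sigma$-compact set. Then $Af$ is Borel and $\int_Xf\d\mu=\int_YAf\d\nu$.

In particular, a relatively compact Borel set $N\subseteq X$ is null if and only if $\{g \,|\, g^{-1}x\in N\}$ is Haar null for almost every orbit $\pi(x)$.
\end{lemma}

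\begin{proof}
Fix a relatively compact open set $U\subseteq X$. If $O\subseteq U$ is open, then $1_O$ is the supremum of the upward directed family of all $\varphi\in C_c(X)$ with $0\leq\varphi\leq1_O$. Radon integrals commute with directed suprema of non-negative continuous functions \cite[Proposition 7.12]{FollandRA}. Applying this on $X$, $G$ and $Y$ proves the claim for $1_O$. As $A1_U$ and $\mu(U)$ are finite, the Borel subsets of $U$ whose indicator functions satisfy the claim form a Dynkin system. It contains the open subsets, hence all Borel subsets. Linearity and monotone convergence give the general case.
\end{proof}

\subsection{Fundamental domains}

A fundamental domain is a set $F\subseteq X$ that meets every orbit $y\in Y$ in exactly one point $s(y)$. As in \cite[Section 2.3]{J}, it carries the pushforward measure $\mu_F:=s_*\nu$. We call $F$ measurable if this pushforward is defined, i.e.\ if $s^{-1}(O)$ is $\nu$-measurable for all open $O\subseteq X$, and we identify the measure spaces $(F,\mu_F)$ and $(Y,\nu)$.

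If $X$ is second countable, every Borel fundamental domain is measurable by the Lusin--Souslin theorem \cite[Theorem 15.1]{Kechris}. In fact, we only use that the maps $y\mapsto\varphi_{s(y)}\in L^2(G)$, $\varphi\in C_c(X)$, are measurable. Without this, Zak transforms would not be measurable fields.

\begin{lemma}[Tightness] \label{lem:tight}
Let $F$ be a measurable fundamental domain and $D\subseteq Y$ compact. Then some $\sigma$-compact subset of $X$ contains $s(y)$ for almost all $y\in D$.
\end{lemma}

\begin{proof}
Choose a compact set $C\subseteq X$ with $D\subseteq\pi(C)$. If $G$ is $\sigma$-compact, take $GC$. The remaining case is treated in the appendix.
\end{proof}

\section{The Zak transform for abelian and non-abelian actions} \label{sec:Zak}

From now on, $G$ is an lca group or a second countable unimodular type I group, $X$ is a Weil $G$-space, and $F$ is a measurable fundamental domain.

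We first recall the Fourier transform on $G$. Let $\widehat G$ be the unitary dual, $\calH_\sigma$ the space of the representation $\sigma\in\widehat G$, and write $\HS$ for Hilbert--Schmidt operators. The Plancherel theorem \cite[Theorems 4.25 and 7.44]{FollandAHA} provides a measure ${\rm d}\sigma$ on $\widehat G$ such that $\widehat u(\sigma):=\int_Gu(g)\sigma(g)^*\d g$ extends from $L^1(G)\cap L^2(G)$ to a unitary map of $L^2(G)$ onto
$$\calP:=\int_{\widehat G}^\oplus\HS(\calH_\sigma)\d\sigma.$$
For abelian $G$, this space is $L^2(\widehat G)$. For $T\in\calP$ and $a\in G$, put $(M_aT)(\sigma):=T(\sigma)\sigma(a)$. A change of variables gives
\begin{equation} \label{modulation}
[u(a\,\cdot)]^\wedge=M_a\widehat u,\qquad [u(\cdot\,a)]^\wedge(\sigma)=\sigma(a)\widehat u(\sigma),\qquad u\in L^2(G).
\end{equation}
So $M_a$ is unitary, and $a\mapsto M_aT$ is continuous for every $T\in\calP$. We call $T\in\calP$ integrable if $\int\tr|T(\sigma)|\d\sigma<\infty$. If $\widehat u$ is integrable, then
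\begin{equation} \label{inversion}
u(g)=\int_{\widehat G}\tr\big(\widehat u(\sigma)\sigma(g)\big)\d\sigma\qquad\text{for almost all } g\in G,
\end{equation}
since by the theorems of Plancherel and Fubini both sides have the same integral against every function in $C_c(G)$.

Let $K$ be a compact subgroup with normalized Haar measure ${\rm d}k$. Then $P_K(\sigma):=\int_K\sigma(k)\d k$ is the orthogonal projection onto the space $\calH_\sigma^K$ of $K$-fixed vectors, and it depends measurably on $\sigma$. Thus $T\mapsto TP_K$ is the orthogonal projection of $\calP$ onto
$$\calP_K:=\{T\in\calP \,|\, T=TP_K\}=\int_{K^\bot}^\oplus\HS(\calH_\sigma^K,\calH_\sigma)\d\sigma,$$
where $K^\bot:=\{\sigma \,|\, \calH_\sigma^K\neq0\}$. For $K=G_x$, the integrand is the space written $\calH_\sigma^{(1,x)}\otimes\calH_{\overline\sigma}$ in \cite{J}.

\subsection{The Zak transform on $C_c(X)$}

\begin{definition}[Zak transform, {\cite[Definitions 3.1 and 4.4]{J}}] \label{def:Zak}
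The extended Zak transform of $f\in L^1(X)$ is
$$\calZ^Xf(x,\sigma):=\int_Gf(g^{-1}x)\sigma(g)^*\d g=\widehat{f_x}(\sigma),\qquad x\in X,\ \sigma\in\widehat G.$$
The Zak transform $\calZ f$ is its restriction to $F\times\widehat G$.
\end{definition}

By Lemma \ref{lem:Weil}, the integral exists on almost every orbit. We write $\calZ^Xf(x)$ for the field $\widehat{f_x}$. For $\varphi\in C_c(X)$, the map $\calZ^X\varphi:X\to\calP$ is continuous by Section \ref{subsec:proper}, and \eqref{translates} and \eqref{modulation} give
\begin{equation} \label{equivariance}
\calZ^X\varphi(g^{-1}x)=M_g\calZ^X\varphi(x),\qquad g\in G,\ x\in X.
\end{equation}

\begin{lemma}[Density in every fiber] \label{lem:fiber}
For every $x\in X$, the set $\{\calZ^X\varphi(x) \,|\, \varphi\in C_c(X)\}$ is a dense subspace of $\calP_{G_x}$.
\end{lemma}

\begin{proof}
Let $K=G_x$. For $u\in C_c(G)$, define $u^K\in C_c(G)$ by $u^K(g):=\int_Ku(kg)\d k$. By \eqref{modulation} and Fubini's theorem,
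\begin{equation} \label{average}
\widehat{u^K}=\widehat uP_K.
\end{equation}
The fields $\widehat u$ are dense in $\calP$, so the fields \eqref{average} are dense in $\calP_K$. It remains to see that the functions $u^K$ are exactly the functions $\varphi_x$.

On the one hand, $\varphi_x=(\varphi_x)^K$ by \eqref{translates}. On the other hand, the map $g\mapsto g^{-1}x$ is continuous and closed, and its fibers are the cosets $Kg$. Hence $u^K$ descends to a continuous, compactly supported function on the closed set $Gx$. By Tietze's theorem, this function extends to some $\varphi\in C_c(X)$, and then $\varphi_x=u^K$.
\end{proof}

\subsection{The Zak transform on $L^2(X)$}

Let $L^2(F;\calP)$ be the usual Hilbert space of measurable, essentially separably valued, square integrable maps. The direct integral of the subspaces $\calP_{G_x}\subseteq\calP$ is its closed subspace
$$\calE:=\{h\in L^2(F;\calP) \,|\, h(x)\in\calP_{G_x}\text{ for almost all }x\in F\}.$$
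The following statement contains \cite[Theorems 3.4 and 4.7]{J}.

\begin{theorem}[Zak transform on $L^2(X)$] \label{thm:main}
Let $G$ be an lca group or a second countable unimodular type I group, $X$ a Weil $G$-space, and $F$ a measurable fundamental domain.
\begin{enumerate}
\item[(i)] The Zak transform extends from $L^1(X)\cap L^2(X)$ to a unitary map
$$\calZ:L^2(X)\to\calE=\int_F^\oplus\int_{G_x^\bot}^\oplus\HS(\calH_\sigma^{G_x},\calH_\sigma)\d\sigma\d\mu_F(x).$$
\item[(ii)] For $f\in L^2(X)$ and $a\in G$, we have $\calZ[\rho_af](x,\sigma)=\sigma(a)\calZ f(x,\sigma)$.
\item[(iii)] The fields $h\in\calE$ such that $h(x)$ is integrable for almost all $x$ are dense in $\calE$. For these fields,
\begin{equation} \label{Zak_inverse}
\calZ^{-1}h(g^{-1}x)=\int_{G_x^\bot}\tr\big(h(x,\sigma)\sigma(g)\big)\d\sigma,\qquad x\in F,\ g\in G,
\end{equation}
holds at $\mu$-almost every point $g^{-1}x$ of $X$. Thus $\calZ^{-1}$ is the continuous extension of \eqref{Zak_inverse}.
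\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Isometry and intertwining.} Let $f\in L^2(X)$. By Lemma \ref{lem:Weil}, $f_x\in L^2(G)$ on almost every orbit. There we put $\calZ^Xf(x):=\widehat{f_x}$, which agrees with Definition \ref{def:Zak} if also $f\in L^1(X)$. Plancherel's theorem and Lemma \ref{lem:Weil} give
\begin{equation} \label{isometry}
\int_F\|\calZ f(x)\|^2\d\mu_F(x)=\int_YA(|f|^2)\d\nu=\|f\|_2^2.
\end{equation}
For $\varphi\in C_c(X)$, the map $\calZ^X\varphi$ is continuous and vanishes on all orbits outside the compact set $\pi(\supp\varphi)$. So $\calZ\varphi$ is measurable, is essentially separably valued by Lemma \ref{lem:tight}, and lies in $\calE$ by Lemma \ref{lem:fiber}. Now choose $\varphi_n\in C_c(X)$ with $\sum_n\|f-\varphi_n\|_2^2<\infty$. Since $\|\calZ^X(f-\varphi_n)\|$ is constant on orbits, \eqref{isometry} shows that
\begin{equation} \label{limit}
\calZ^X\varphi_n\to\calZ^Xf\qquad\text{at all points of almost every orbit.}
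\end{equation}
Hence $\calZ$ is an isometry of $L^2(X)$ into $\calE$. Part (ii) follows from \eqref{translates} and \eqref{modulation}.

\medskip
\emph{Surjectivity.} The range is closed, so it suffices to show that any $h\in\calE$ orthogonal to it is zero. For $\varphi\in C_c(X)$ and a Borel set $D\subseteq Y$, the Zak transform of $(1_D\circ\pi)\varphi$ is $(1_D\circ\pi)\calZ\varphi$. So the integrable function $\langle h(\cdot),\calZ\varphi(\cdot)\rangle$ has integral zero over every $s(D)$. Thus, for each $\varphi\in C_c(X)$,
\begin{equation} \label{orthogonal}
h(x)\perp\calZ\varphi(x)\qquad\text{for almost all }x\in F.
\end{equation}

Suppose that $h\neq0$. An open ball in $\calP$ with center $T\neq0$ and radius $\|T\|/3$ contains no two orthogonal vectors, because its diameter is smaller than the norm of each of its elements. Countably many such balls contain almost all non-zero values of $h$, so $h^{-1}(B)$ is not null for one of them, $B$. By Lemma \ref{lem:tight}, there is a relatively compact open set $U\subseteq X$ such that
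$$E:=\{x\in F\cap U \,|\, h(x)\in B\cap\calP_{G_x}\}$$
is not null. By Lemma \ref{lem:fiber}, $E$ is contained in the union $O$ of the open sets
$$O_\varphi:=\{z\in U \,|\, \calZ^X\varphi(z)\in B\},\qquad\varphi\in C_c(X).$$
By inner regularity, $O$ is $\sigma$-compact up to a $\mu$-null set. So there are $\psi_1,\psi_2,\ldots\in C_c(X)$ such that $N:=O\setminus\bigcup_nO_{\psi_n}$ is $\mu$-null.

Since $E$ is not null, Lemma \ref{lem:Weil} and \eqref{orthogonal} provide a point $x\in E$ such that $\{g \,|\, g^{-1}x\in N\}$ is Haar null and $h(x)\perp\calZ\psi_n(x)$ for all $n$. The set
$$\{g\in G \,|\, g^{-1}x\in O,\ M_gh(x)\in B\}$$
is an open neighborhood of the identity, so it has positive Haar measure. It therefore contains some $g$ with $g^{-1}x\notin N$, that is, with $g^{-1}x\in O_{\psi_n}$ for some $n$. By \eqref{equivariance}, $B$ then contains the orthogonal vectors $M_gh(x)$ and $M_g\calZ\psi_n(x)$. This contradiction proves (i).

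\medskip
\emph{Inversion.} For $\varphi\in C_c(X)$ and $u\in C_c(G)$, the Zak transform of $\int_Gu(a)\rho_a\varphi\d a$ at $x$ is $\big(\int_Gu(a)\sigma(a)\d a\big)\calZ\varphi(x,\sigma)$. This is a product of two fields in $\calP$, hence integrable. Letting $u$ run through an approximate identity proves the density claim.

Now let $h=\calZ f$ be as in (iii), and put $\tau(T):=\int\tr T(\sigma)\d\sigma$ for integrable $T$. On almost every orbit, the right hand side of \eqref{Zak_inverse} is $\tau(M_g\widehat{f_x})=\tau(\calZ^Xf(g^{-1}x))$, and by \eqref{inversion} it equals $f(g^{-1}x)$ for almost all $g$. By Lemma \ref{lem:Weil}, it only remains to check that $\tau\circ\calZ^Xf$ is Borel off a null set of orbits. For $\calZ^Xf$, this follows from \eqref{limit}. Moreover, $\tau$ is a linear combination of the four functions $T\mapsto\int\tr\big(({\rm Re}\,i^kT(\sigma))^+\big)\d\sigma$, $0\leq k\leq3$, which are lower semicontinuous on $\calP$ by Fatou's lemma. So $\tau$ is Borel as well.
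\end{proof}

If $X$ is second countable, the proof of surjectivity ends earlier. Countably many of the sets $O_\varphi$ then cover $E$, which already contradicts \eqref{orthogonal}.

\section{Special cases} \label{sec:special}

\subsection{Abelian actions}

Let $G$ be abelian and $K=G_x$. Then $K^\bot$ is the annihilator of $K$, an open subgroup of $\widehat G$, and $P_K$ is its indicator function. The range of the Zak transform is therefore
$$\calE=\int_F^\oplus L^2(G_x^\bot)\d\mu_F(x),$$
where $G_x^\bot$ carries the restriction of ${\rm d}\sigma$. In \cite[Theorem 3.4]{J}, the Haar measure of $G_x^\bot$ is instead normalized by the Poisson summation formula. The two normalizations agree. Indeed, let $u\in C_c(G)$ with $\widehat u$ integrable. For the function $u^K$, both sides of \eqref{inversion} are continuous. Evaluating them at the identity and using \eqref{average} gives
$$\int_Ku(k)\d k=\int_{K^\bot}\tr\big(\widehat u(\sigma)P_K(\sigma)\big)\d\sigma.$$
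This computation does not use commutativity, so it also recovers the Poisson summation formula of \cite[Proposition 4.2]{J}.

\subsection{Actions without free orbits}

For $X=G/K$ with $K$ compact, $F$ is a single point, and Theorem \ref{thm:main} reads $L^2(G/K)\cong\calP_K$. This is the Plancherel theorem for quotients by compact subgroups \cite[Corollary 4.3]{J}, which is a consequence here rather than a tool.

For $G=\SO(3)$ acting on $\R^3$, one can take a half-line as $F$. Away from the origin the stabilizer is $\SO(2)$, whose fixed vectors form a line in every irreducible representation. So the fiber over $(x,\sigma)$ is a copy of $\calH_\sigma$, and \eqref{Zak_inverse} is the expansion in spherical harmonics on each sphere.

\appendix

\section{Proofs}

The first argument is needed only for lca groups that are not $\sigma$-compact. It uses Lusin's theorem for non-separable targets, due to Fremlin \cite{Fremlin}: \emph{Let $\nu$ be a Radon measure on a compact Hausdorff space $D$, and consider a map from $D$ to a metric space under which preimages of open sets are $\nu$-measurable. Then the map is continuous on compact subsets of measure arbitrarily close to $\nu(D)$.} In particular, it is essentially separably valued.

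\begin{proof}[Proof of Lemma \ref{lem:tight} for general $G$]
Choose $\varphi\in C_c(X)$ with $\varphi=1$ on $C$. The map $y\mapsto\varphi_{s(y)}$ from $D$ to $L^2(G)$ is measurable and nowhere zero. By Fremlin's theorem, almost all of its values lie in the closure of a sequence of values $\varphi_{x_n}$. These values vanish almost everywhere outside the $\sigma$-compact set $S:=\bigcup_n\supp\varphi_{x_n}$. So for almost all $y\in D$ there is $g\in S$ with $\varphi(g^{-1}s(y))\neq0$. Then $s(y)$ lies in the $\sigma$-compact set $S\cdot\supp\varphi$.
\end{proof}

The second argument shows that Definition \ref{def:Weil} asks for nothing more than an invariant Radon measure. It is classical, see \cite[VII, \S 2]{BourbakiInt}, and is not used in the proof of Theorem \ref{thm:main}.

\begin{proof}[Existence of $\nu$ for an invariant Radon measure $\mu$]
Given $b\in C_c(Y)$, choose $\psi\in C_c(X)$ with $\psi\geq0$ and $A\psi>0$ on $\supp b$. Then $\varphi:=\psi\cdot((b/A\psi)\circ\pi)$, extended by zero, lies in $C_c(X)$ and satisfies $A\varphi=b$. It is non-negative if $b$ is. Next, Fubini's theorem, invariance and unimodularity give
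$$\int_X\varphi\cdot(A\psi\circ\pi)\d\mu=\int_X\psi\cdot(A\varphi\circ\pi)\d\mu,\qquad\varphi,\psi\in C_c(X).$$
Choosing $\psi$ with $A\psi=1$ on $\pi(\supp\varphi)$, we see that $A\varphi=0$ implies $\int\varphi\d\mu=0$. So $A\varphi\mapsto\int\varphi\d\mu$ is a well-defined positive functional on $C_c(Y)$, and the Riesz representation theorem yields $\nu$.
\end{proof}

\end{document}
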